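\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\sH}{\mathcal{H}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\1}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\title{A short proof of the bounded-treewidth tradeoff\\ for planted $\Theta(\sqrt{n})$-cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planted clique instance is an Erd\H{o}s--R\'enyi graph on $n$ vertices in which $k$ vertices have been joined into a clique.
Kunisky and Mao (2026) showed that a clique of size $k\ge\lambda\sqrt n$ can be detected and recovered in time $n^{t+1+o(1)}$ once $\lambda>1/\sqrt{c(t)}$, where $c(t)$ is the growth constant of labeled connected graphs of treewidth at most $t$.

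We give a short, self-contained proof.
We cut the vertex set into fixed intervals, count signed subgraphs with at most one vertex in each interval, and use the counts as weights in a degree test.
The analysis consists of one second moment estimate and Hoeffding's inequality.
There are no random colorings, no cleanup phase, and nothing to derandomize.

Our algorithm is deterministic and has runtime $n^{t+1+o(1)}$ for every clique location, a setting in which Kunisky and Mao obtain the exponent $t+3/2$.
Their two accelerations by fast matrix multiplication also follow, again with no loss for worst-case locations.
\end{abstract}

\section{Introduction}

\subsection{Planted clique problem}

For $C\subseteq[n]$, let $\PP_{n,C}$ be the law of the graph $G$ on $[n]$ in which all pairs inside $C$ are edges and each other pair is an edge independently with probability $1/2$.
The null model is $\QQ_n=\PP_{n,\varnothing}$, and we write $k=|C|$.
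An algorithm achieves \emph{strong recovery} if it outputs $C$ with probability $1-o(1)$.
It achieves \emph{strong detection} if it tells $\PP_{n,C}$ from $\QQ_n$ with both error probabilities $o(1)$.

The known polynomial-time algorithms all need $k=\Omega(\sqrt n)$.
Three approaches form the background to this paper:
\begin{itemize}
\item \textbf{Degrees:} When $k$ is a large multiple of $\sqrt{n\log n}$, the clique vertices can be recognized by their degrees \cite{Kuc95}.
\item \textbf{Eigenvectors and seeds:} A spectral algorithm handles $k\ge10\sqrt n$. Guessing a \emph{seed} of $s$ clique vertices and passing to their common neighbors divides the required constant by $2^{s/2}$, at a polynomial cost in time \cite{AKS98}.
\item \textbf{Message passing:} For each $\lambda>1/\sqrt e$, cliques of size $\lambda\sqrt n$ can be found in time $O(n^2\log n)$ \cite{DM15}.
\end{itemize}

\subsection{Fine-grained complexity and prior results}

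Kunisky and Mao \cite{KM26} asked how the runtime exponent depends on $\lambda$, and introduced three versions of this tradeoff.

\begin{definition}[Tradeoff functions]
Let $\tau_{\det}(\lambda)$ be the infimum of those $\alpha$ for which, given any $\varepsilon>0$, deterministic algorithms with runtime $O(n^{\alpha+\varepsilon})$ achieve strong detection and recovery for every sequence of cliques with $k\ge(\lambda+\varepsilon)\sqrt n$.
Define $\tau_{\det,\mathrm{avg}}(\lambda)$ in the same way with $C$ a uniformly random $k$-set, and $\tau_{\mathrm{rand}}(\lambda)$ by also allowing randomized algorithms.
\end{definition}

\noindent
Thus $\tau_{\mathrm{rand}}\le\tau_{\det,\mathrm{avg}}\le\tau_{\det}$.
Their bounds on these functions involve the following constants.

\begin{definition}[Growth constants]
For $t\ge1$, let $A_{v,t}$ be the number of connected graphs on the labeled vertex set $[v]$ with treewidth at most $t$, and put
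\[
c(t)=\liminf_{v\to\infty}\,(A_{v,t}/v!)^{1/v}.
\]
\end{definition}

\noindent
Each $c(t)$ is finite \cite{BNS18}. Cayley's formula gives $c(1)=e$, and $c(2)\approx9.07$ \cite{BGKN07}.

The main theorem of Kunisky and Mao \cite[Theorem~1.7]{KM26} states that
\begin{equation}\label{eq:KM}
\tau_{\mathrm{rand}}(c(t)^{-1/2})\le\tau_{\det,\mathrm{avg}}(c(t)^{-1/2})\le t+1,
\qquad
\tau_{\det}(c(t)^{-1/2})\le t+\tfrac32,
\end{equation}
and that deterministic detection for every clique location takes time $\widetilde O(n^{t+1})$.
Their proof makes separate moment calculations for unrooted and rooted signed subgraph counts.
It approximates both by color coding and bounds the resulting errors, then rounds the rooted counts and corrects the result using a holdout set.
Finally, it removes the randomness with the balanced hash families of \cite{AG10} and a family of candidate holdout sets.

\subsection{Main results}

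We prove their theorem in the following stronger form.

\begin{theorem}\label{thm:main}
Fix an integer $t\ge1$ and a constant $\lambda>c(t)^{-1/2}$.
There are deterministic algorithms which, uniformly over all $C\subseteq[n]$ with $|C|\ge\lambda\sqrt n$, achieve
\begin{enumerate}
\item strong recovery in time $n^{t+1+o(1)}$, and
\item strong detection in time $n^{t+1}(\log n)^{o(1)}$.
\end{enumerate}
In particular,
$\tau_{\mathrm{rand}}(c(t)^{-1/2})\le\tau_{\det,\mathrm{avg}}(c(t)^{-1/2})\le\tau_{\det}(c(t)^{-1/2})\le t+1$.
\end{theorem}

\noindent
The algorithms are given neither $k$ nor $\lambda$. The proof occupies Sections~\ref{sec:stats} and~\ref{sec:compute}.

In Section~\ref{sec:mm} we speed up the same recovery algorithm.
Let $\omega(1,1,\kappa)$ be the exponent of multiplying an $n\times n$ matrix by an $n\times n^\kappa$ matrix, and let $\omega=\omega(1,1,1)$.

\begin{theorem}\label{thm:square}
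We have $\tau_{\det}(c(2)^{-1/2})\le\omega$.
\end{theorem}

\begin{theorem}\label{thm:rect}
For every integer $s\ge0$, we have $\tau_{\det}((2^se)^{-1/2})\le\omega(1,1,s/2)$.
Consequently, for all $\lambda>0$ and all such $s$,
\[
\tau_{\det}(\lambda)\le\omega(1,1,s/2)+\frac12\max\left\{0,\left\lceil\log_2\frac1{2^se\lambda^2}\right\rceil\right\}.
\]
\end{theorem}

\noindent
Theorems~1.12 and~1.13 of \cite{KM26} give these bounds for $\tau_{\det,\mathrm{avg}}$, and weaker ones for $\tau_{\det}$.
We do not revisit that paper's results about the unrestricted subgraph count itself, such as its conditional hardness.

\subsection{Proof techniques}

\paragraph{Weighted degrees}
Let $X$ be the $\pm1$ adjacency matrix, and let $g$ be a vector that does not depend on the edges at a vertex $x$.
The weighted degree $(Xg)(x)$ has fluctuations of order at most $\|g\|$.
Its mean is $0$ if $x\notin C$ and essentially $\langle g,\1_C\rangle$ if $x\in C$.
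So if $\langle g,\1_C\rangle\gg\sqrt{\log n}\,\|g\|$, a single threshold classifies $x$ reliably enough for a union bound, and no cleanup is needed.

\paragraph{One partition}
We build $g$ from signed counts of $v$-vertex graphs.
We fix a partition of $[n]$ into $m=v^8$ blocks and count only graphs with at most one vertex per block, omitting the block of $x$.
Vertices in different blocks are automatically distinct, so these counts can be computed exactly by summing out one vertex at a time.
With only $v$ blocks, an exponentially small fraction of the graphs inside $C$ would be counted.
With our finer partition a quarter of them are, provided no block holds more than $k/v^2$ clique vertices.

\paragraph{Uneven cliques are easy}
Suppose instead that some block holds more than $k/v^2$ clique vertices.
That block has only about $n/v^8$ vertices, so its indicator vector $g$ already satisfies $\langle g,\1_C\rangle=\Omega(v^2)\|g\|$.
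This suffices when $v$ is of order $\sqrt{\log n}$.
Hence one partition serves for all clique locations.

\subsection{Related work}

\paragraph{Subgraph counts as estimators}
The idea of counting all connected graphs of bounded treewidth, and the resulting threshold $c(t)^{-1/2}$, are due to \cite{KM26}.
The count of pairs in our Lemma~\ref{lem:corr} is a cruder relative of the one in their Appendix~B.3.
Estimating planted structure by subgraph counts and color coding goes back to \cite{HS17}.
Tree-shaped polynomials are used in \cite{SW25} to reach the analog of the threshold $1/\sqrt e$ for planted submatrices and dense subgraphs.

\paragraph{Withholding and voting}
Classifying each block by a vote computed from the other blocks is the \emph{successive withholding} method, described in \cite{HWX17} and combined with message passing in \cite{HWX18}.
There the partition is random and the vote corrects a previously estimated set.
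Here the raw counts are the weights of the vote, and the same partition also makes the counts computable.

\paragraph{Algorithmic tools}
Our partition may be seen as one fixed coloring in the sense of color coding \cite{AYZ95}, where using more colors than pattern vertices is a known device \cite{HWZ08}.
Lemma~\ref{lem:compute} is the standard algorithm for counting homomorphisms from graphs of bounded treewidth \cite{DST02}, whose acceleration for treewidth~$2$ appears in \cite{CDM17}.
In Section~\ref{sec:rect}, the ideas of drawing all seeds from one set of size about $\sqrt n\log n$ and of processing them together by rectangular matrix multiplication are from \cite{KM26}.
We choose that set using the randomness of the input, in the spirit of \cite{GW02}.

\section{Preliminaries}

\subsection{Notation and computational model}

We set $X_{xy}=1$ if $xy$ is an edge of $G$, $X_{xy}=-1$ if it is a non-edge, and $X_{xx}=0$.
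A pair of distinct vertices is \emph{free} if it is not contained in $C$.
The entries of $X$ at free pairs are independent uniform signs.
For a graph $H$ with $V(H)\subseteq[n]$, not necessarily a subgraph of $G$, let $\chi_H=\prod_{xy\in E(H)}X_{xy}$.

We write $\1_U$ for the indicator vector of $U$ and $\|\cdot\|$ for the Euclidean norm.
Logarithms are natural unless a base is shown, and ``w.h.p.'' means with probability $1-o(1)$.
We use Hoeffding's inequality in the following form: if the $\xi_i$ are independent uniform signs and $\sum_i a_i^2\le\sigma^2$, then $\Pr[|\sum_i a_i\xi_i|>u\sigma]\le2e^{-u^2/2}$ for $u>0$.

As in \cite{KM26}, runtime counts arithmetic operations.

\subsection{Treewidth}\label{sec:tw}

To \emph{eliminate} a vertex of a graph is to make its neighbors pairwise adjacent and then delete it.
We use the standard characterization of treewidth (see \cite{BK10}): a graph has treewidth at most $t$ if and only if its vertices can be eliminated in some order so that each has at most $t$ neighbors when its turn comes.
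In particular, such a graph on $v$ vertices has at most $tv$ edges.

The order may be chosen to end at any given vertex $r$.
To see this, root a tree decomposition of width at most $t$ at a bag containing $r$.
Repeatedly take a leaf bag, eliminate its vertices that are absent from its parent, and discard it.
All neighbors of these vertices lie in that bag, so the decomposition stays valid.
Finish with the root bag, leaving $r$ for last.

\section{Analysis of the statistics}\label{sec:stats}

In this section we define a test on sets of vertices and show that it achieves both detection and recovery.
Its runtime is treated in Section~\ref{sec:compute}.

\subsection{The weighted degree test}

We work throughout in the following setting.

\begin{assumption}\label{asm}
The constants $t\ge1$, $\lambda>c(t)^{-1/2}$ and $D$ are fixed.
The integer $v=v(n)$ satisfies $v\to\infty$ and $v=O(\sqrt{\log n})$.
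The set $[n]$ is partitioned, in a way not depending on $G$, into $m=v^8$ \emph{blocks} $V_1,\dots,V_m$, each of size at most $Dn/m$.
\end{assumption}

\noindent
All estimates below are for large $n$ and are uniform in $C$ and in the partition.

\begin{definition}[The test]\label{def:test}
For $a\in[m]$, let $\sH_a$ be the set of all connected graphs $H$ of treewidth at most $t$ whose vertex set consists of $v$ elements of $[n]\setminus V_a$ lying in distinct blocks.
Put
\[
g_a=\sum_{H\in\sH_a}\chi_H\,\1_{V(H)},
\qquad
\sL_a=\{g_a,\1_{V_1},\dots,\1_{V_m}\}.
\]
A set $U\subseteq V_a$ \emph{passes} if
\[
\langle\1_U,Xg\rangle>v\sqrt{|U|}\,\|g\|\qquad\text{for some }g\in\sL_a.
\]
\end{definition}

\noindent
The \emph{recovery algorithm} outputs all $x$ for which $\{x\}$ passes.
The \emph{detection algorithm} reports a clique if some block $V_a$ passes.

\subsection{Second moment estimate}

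We first show that $g_a$ correlates with the clique when the clique is spread among the blocks.

\begin{lemma}\label{lem:corr}
Suppose that $k\ge\lambda\sqrt n$ and that every block contains at most $k/v^2$ vertices of $C$.
Then w.h.p.\ $\langle g_a,\1_C\rangle>v^6\|g_a\|$ for all $a\in[m]$.
\end{lemma}

\begin{proof}
Fix $a$ and write $A=A_{v,t}$.
Let $\mu$ be the number of $H\in\sH_a$ with $V(H)\subseteq C$.
Let $P$ be the number of ordered pairs $(H,H')\in\sH_a^2$ that share a vertex and have the same free edges.

Our graphs have no isolated vertices, so $\E\chi_H$ is $1$ if $V(H)\subseteq C$ and $0$ otherwise.
Likewise, $\E[\chi_H\chi_{H'}]$ is $1$ if $H$ and $H'$ have the same free edges and $0$ otherwise.
The covariance of $\chi_H$ and $\chi_{H'}$ is at most $\E[\chi_H\chi_{H'}]$, and it vanishes when $H$ and $H'$ are vertex-disjoint.
From
\[
\langle g_a,\1_C\rangle=\sum_H|V(H)\cap C|\,\chi_H,
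\qquad
\|g_a\|^2=\sum_{H,H'}|V(H)\cap V(H')|\,\chi_H\chi_{H'},
\]
we therefore get
\[
\E\langle g_a,\1_C\rangle=v\mu,
\qquad
\Var\langle g_a,\1_C\rangle\le v^2P,
\qquad
\E\|g_a\|^2\le vP.
\]
By the inequalities of Chebyshev and Markov, $\langle g_a,\1_C\rangle>v\mu/2>v^6\|g_a\|$ except with probability $(4+4v^{11})P/\mu^2$.
There are only $v^8$ choices of $a$, so it suffices to prove that $P/\mu^2\le e^{-\Omega(v)}$.

To bound $\mu$, choose $v$ vertices of $C$ in turn, each avoiding $V_a$ and the blocks already used.
At most $v$ blocks are excluded at any step, and they contain at most $k/v$ clique vertices.
Each resulting set carries $A$ graphs, so
\begin{equation}\label{eq:mu}
\mu\ge A\,\frac{(k-k/v)^v}{v!}\ge\frac{Ak^v}{4\,v!}.
\end{equation}

Now consider a pair counted by $P$.
In either graph, every vertex outside $C$ lies on a free edge, so $V(H)\setminus C=V(H')\setminus C$.
Let $j$ be the size of this set.
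\begin{itemize}
\item If $j=v$, then all edges are free and $H=H'$. There are at most $An^v/v!$ such pairs.
\item If $j<v$, then $H$ and $H'$ share a vertex of $C$.
For $j=0$ this holds because they share a vertex.
For $j>0$, the connected graph $H$ has an edge with exactly one end in $C$, and this edge is free and so belongs to $H'$.
Hence there are at most $n^jk^{2(v-j)-1}\le\lambda^{-2j}k^{2v-1}$ choices for the two vertex sets, and then at most $A^2$ choices for the graphs.
\end{itemize}
Summing over $j$ and using \eqref{eq:mu} gives
\[
\frac P{\mu^2}\le\frac{16\,v!}{A\lambda^{2v}}+\frac{16\,(v!)^2(1+\lambda^{-2})^v}{k}.
\]
The first term is $e^{-\Omega(v)}$ because $c(t)\lambda^2>1$.
The second is at most $n^{-1/2+o(1)}\le e^{-v}$ because $v=O(\sqrt{\log n})$.
\end{proof}

\subsection{Detection and recovery}

\begin{proposition}\label{prop:correct}
Suppose that Assumption~\ref{asm} holds and that $k\ge\lambda\sqrt n$.
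Then the detection algorithm achieves strong detection.
If also $v\ge3\sqrt{\log n}$, then the recovery algorithm outputs $C$ w.h.p.
\end{proposition}

\begin{proof}
For $U\subseteq V_a$ and $g\in\sL_a$, split $\langle\1_U,Xg\rangle$ into a signal $S$ and a noise $N$:
\[
S=\sum_{x\in U\cap C}\ \sum_{y\in C\setminus\{x\}}g(y),
\qquad
N=\sum_{\{x,y\}\text{ free}}\bigl(\1_U(x)g(y)+\1_U(y)g(x)\bigr)X_{xy}.
\]
Only pairs meeting $V_a$ contribute to $N$, and $g$ does not depend on those pairs.
The squares of the coefficients sum to at most $2|U|\|g\|^2$.
Conditioning on $g$ and applying Hoeffding's inequality, we find that
\begin{equation}\label{eq:noise}
|N|\le v\sqrt{|U|}\,\|g\|
\end{equation}
except with probability $2e^{-v^2/4}$.
This holds under the null model too.

Detection examines at most $m(m+1)$ pairs $(U,g)$, and recovery at most $n(m+1)$.
For recovery we have $e^{-v^2/4}\le n^{-9/4}$.
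So for either algorithm, w.h.p.\ \eqref{eq:noise} holds for all examined pairs.
On this event no examined set disjoint from $C$ passes, since it has $S=0$.
In particular, no block passes under the null model.

In the planted model, let $V_b$ be a block with the largest number of clique vertices, and call this number $k_b$.
Let $U\subseteq V_a$ be either a singleton in $C$ or the block $V_b$.
It remains to show that, w.h.p., each such $U$ has some $g\in\sL_a$ with
\begin{equation}\label{eq:signal}
S>2v\sqrt{|U|}\,\|g\|,
\end{equation}
since \eqref{eq:noise} and \eqref{eq:signal} together make $U$ pass.

\smallskip\noindent\textbf{Case 1: $k_b>k/v^2$.}
Take $g=\1_{V_b}$.
Then $\|g\|\le\sqrt{Dn}/v^4$, so $(k_b-1)/\|g\|=\Omega(v^2)$.
We have $S\ge k_b-1$ for a singleton and $S=k_b(k_b-1)$ for $U=V_b$.
The ratio $S/(\sqrt{|U|}\,\|g\|)$ is thus $\Omega(v^2)$ or $\Omega(v^4)$, respectively, which gives \eqref{eq:signal}.

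\smallskip\noindent\textbf{Case 2: $k_b\le k/v^2$.}
Take $g=g_a$, which vanishes on $V_a$.
On the event of Lemma~\ref{lem:corr},
\[
S=|U\cap C|\,\langle g_a,\1_C\rangle>v^6\,|U\cap C|\,\|g_a\|.
\]
The ratio $|U\cap C|/\sqrt{|U|}$ equals $1$ for a singleton, and is at least $(k/m)/\sqrt{Dn/m}=\Omega(v^{-4})$ for $U=V_b$.
Again \eqref{eq:signal} follows.
\end{proof}

\section{Exact computation of the statistics}\label{sec:compute}

\subsection{Summing out one vertex at a time}

\begin{lemma}\label{lem:compute}
For fixed $t$, both algorithms can be run deterministically in time $v^{O(v)}n^{t+1}$.
\end{lemma}

\begin{proof}
Given the vectors $g_a$, the tests take time $O(m^2n^2)$; square roots are avoided by comparing signs and squares.
So it is enough to compute one $g_a$.

Replacing each vertex of $H\in\sH_a$ by the index of its block gives the \emph{shape} of $H$.
This is a connected graph $K$ of treewidth at most $t$ on $v$ elements of $[m]\setminus\{a\}$.
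The graphs of shape $K$ correspond bijectively to the choices of one $x_j\in V_j$ for each $j\in V(K)$.
Hence, for $r\in[m]$ and $x_r\in V_r$,
\begin{equation}\label{eq:shape}
g_a(x_r)=\sum_{K:\,r\in V(K)}\ \ \sum_{\substack{x_j\in V_j\\ j\in V(K)\setminus\{r\}}}\ \prod_{ij\in E(K)}X_{x_ix_j}.
\end{equation}
A shape is determined by its at most $tv$ edges, so there are at most $m^{2tv}=v^{O(v)}$ candidates.
By trying all $v!$ orders on each, we list in time $v^{O(v)}$ all pairs $(K,r)$, each with an elimination order ending at $r$ as in Section~\ref{sec:tw}.

We evaluate the inner sum in \eqref{eq:shape} in this order.
The summand is kept as a product of tables, each indexed by the variables of a clique in the current graph.
Initially the tables are the edge factors.
To eliminate $j\ne r$, multiply the tables involving $x_j$, sum over $x_j\in V_j$, and replace them by the result.
The new table is indexed by the at most $t$ neighbors of $j$, which now form a clique.
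This step involves at most $t+1$ variables and $v^2$ tables, so it takes time $O(v^2n^{t+1})$.
After $v-1$ steps, the product of the remaining tables gives the inner sum for all $x_r\in V_r$ at once.
\end{proof}

\subsection{Choice of parameters: Proof of Theorem~\ref{thm:main}}\label{sec:params}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the blocks be consecutive intervals whose lengths differ by at most one, so that we may take $D=2$.
For recovery take $v=\lceil3\sqrt{\log n}\,\rceil$, for which $v^{O(v)}=n^{o(1)}$.
For detection take $v=\lceil\sqrt{\log\log n}\,\rceil$, for which $v^{O(v)}=(\log n)^{o(1)}$.
Proposition~\ref{prop:correct} gives correctness and Lemma~\ref{lem:compute} gives the runtimes.
The error bounds are uniform in $C$, so they also hold for a random clique location.
\end{proof}

\section{Matrix multiplication acceleration}\label{sec:mm}

In this section $v=\lceil3\sqrt{\log n}\,\rceil$ and the $V_a$ are the intervals of Section~\ref{sec:params}.
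It suffices to treat recovery.
Indeed, by a first moment bound, $G\sim\QQ_n$ w.h.p.\ has no clique of size at least $3\log_2n$, so we can detect by checking whether the output is such a clique.

\subsection{Square products: Proof of Theorem~\ref{thm:square}}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Take $t=2$ in the proof of Lemma~\ref{lem:compute}, so that every table has at most two indices.
Only the elimination of a vertex $j$ with two neighbors $i,i'$ takes more than $n^{2+o(1)}$ time.
In that step, multiply the tables involving $x_j$ entrywise into two matrices $M(x_i,x_j)$ and $M'(x_j,x_{i'})$.
The new table is the matrix product $MM'$.
The whole algorithm therefore runs in time $O(n^{\omega+\varepsilon})$ for any fixed $\varepsilon>0$.
\end{proof}

\subsection{Rectangular products: Proof of Theorem~\ref{thm:rect}}\label{sec:rect}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
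The second claim follows from the first applied to $s+d$, where $d$ is the maximum in the statement.
Indeed, $\lambda\ge(2^{s+d}e)^{-1/2}$, and splitting the columns of the second matrix into $n^{d/2}$ groups gives $\omega(1,1,(s+d)/2)\le\omega(1,1,s/2)+d/2$.
For $s=0$, the first claim is Theorem~\ref{thm:main} with $t=1$.
So fix $s\ge1$ and $\lambda>(2^se)^{-1/2}$, and let $k\ge\lambda\sqrt n$.

\smallskip\noindent\textbf{Choosing seeds.}
Put $\ell=\lfloor\log_2(\sqrt n/\log n)\rfloor$, $G'=G-[\ell]$ and $C'=C\setminus[\ell]$.
Let $Z$ be the set of vertices of $G'$ adjacent in $G$ to all of $[\ell]$.
Vertices of $G'$ fall in $Z$ independently, with probability $2^{-\ell}\le2\log n/\sqrt n$ outside $C$ and at least $2^{-\ell}\ge\log n/\sqrt n$ inside $C$.
So w.h.p.\ $|Z\setminus C|\le3\sqrt n\log n$ and $|Z\cap C|\ge s$.
Keep the first $\lceil3\sqrt n\log n\rceil+s$ elements of $Z$, or all of $Z$ if it is smaller, and call their $s$-subsets \emph{seeds}.
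There are at most $n^{s/2+o(1)}$ seeds, they are independent of $G'$, and w.h.p.\ one of them lies in $C'$.

\smallskip\noindent\textbf{The algorithm.}
For each seed $Q$, let $W_Q$ be its set of common neighbors in $G'$.
Run the recovery algorithm with $t=1$ on $G[W_Q]$, using the blocks $V_a\cap W_Q$, and add $Q$ to the result.
Among the sets so obtained, take a largest one that is a clique.
Output it together with all of its common neighbors in $G$.
If there is no such set, output $\varnothing$.

\smallskip\noindent\textbf{Correctness.}
Condition on the pairs meeting $[\ell]$ and fix a seed $Q\subseteq C'$.
Then reveal the pairs meeting $Q$.
W.h.p.\ the size $n'=|W_Q|$ satisfies
\[
(1-o(1))2^{-s}n\le n'\le k+(1+o(1))2^{-s}n.
\]
No pair inside $W_Q$ has been revealed, so $G[W_Q]$ is a planted clique instance with clique $C'\setminus Q$, of size $k'=k-O(\log n)$.
We have $k'^2/n'\ge(1-o(1))2^s\lambda^2$, which exceeds $1/e=1/c(1)$ by a constant.
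The blocks have size at most $2n/m\le2^{s+2}n'/m$, and $3\sqrt{\log n'}\le v=O(\sqrt{\log n'})$.
By Proposition~\ref{prop:correct}, this seed produces $C'$ w.h.p.

Also, w.h.p.\ every vertex outside $C$ has at most $\frac23|C'|$ neighbors in $C'$, by Hoeffding's inequality, and $G-C$ has no clique of size at least $3\log_2n$.
Then any clique of $G'$ not contained in $C'$ has size at most $\frac23|C'|+3\log_2n<|C'|$.
So the algorithm selects $C'$, and adding its common neighbors gives exactly $C$.

\smallskip\noindent\textbf{Runtime.}
For $t=1$ the shapes are trees.
Eliminating a leaf $j$ amounts to multiplying $X$ by a vector supported on $V_j\cap W_Q$.
The tests in Definition~\ref{def:test} also multiply $X$ by vectors.
So does checking that a set $B$ is a clique, which means that $\langle\1_B,X\1_B\rangle=|B|(|B|-1)$.
Thus the work for one seed consists of $n^{o(1)}$ products of $X$ with a vector and $n^{1+o(1)}$ other operations, on a schedule that does not depend on the seed.
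Running all seeds side by side turns each product into one of $X$ with an $n\times n^{s/2+o(1)}$ matrix.
Since $\omega(1,1,s/2)\ge1+s/2$, the total time is $O(n^{\omega(1,1,s/2)+\varepsilon})$ for any fixed $\varepsilon>0$.
\end{proof}

\end{document}
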